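# Uniqueness of Hodge filtered cohomology on complex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two multiplicative Hodge filtered extensions of a rationally even cohomology theory, defined on complex manifolds, are uniquely isomorphic. Only mild finiteness conditions on the coefficients are needed. We deduce that the Haus–Quick isomorphism between homotopical and geometric Hodge filtered cobordism is an isomorphism of bigraded rings, and that it identifies the two cycle maps on projective varieties. We also prove uniqueness without products in even degrees, and give counterexamples showing that the hypotheses cannot be dropped. The main tool is a holomorphic mapping cylinder over which Hodge classes extend.

## 1. Introduction

### Previous results

Hopkins and Quick [HoQ] attached to every rationally even spectrum $E$ a theory $E_{\mathcal D}$ on complex manifolds, generalizing Deligne cohomology. Haus and Quick [HQ1] constructed a cycle model $MU^n(p)$ for $E=MU$. Their main theorem is a natural isomorphism of groups
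$$\Psi\colon MU_{\mathcal D}^n(p)(X)\cong MU^n(p)(X).$$
They left two questions open.

1. Is $\Psi$ an isomorphism of rings? See the last remark of [HQ1, §5].
2. Do their axioms characterize Hodge filtered cohomology? See [HQ1, §1 and §2.9].

For differential cohomology of smooth manifolds, uniqueness is a theorem of Bunke and Schick [BS]. Their proof pulls back universal classes along smooth maps, and there are too few holomorphic maps to copy it. Haus and Quick report a partial result, for $K$-theory on Stein manifolds. Guo, Kusakabe and Wang [GKW] have since represented generalized cohomology classes by holomorphic maps, again on Stein manifolds. As far as I know, both questions have remained open, and the geometric pushforwards of [HQ2] have not been compared with the transfers of [HoQ].

### The axioms

Complex manifolds are Hausdorff, second countable and of pure dimension. They need not be connected.

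Let $E$ be a spectrum whose homotopy groups are countable, of finite rank, and torsion in odd degrees. Let $V$ be an evenly graded complex vector space, finite-dimensional in each degree, and let $\phi\colon E\to HV$ be a map of spectra. For $MU$ we use the pair $(V,\phi)$ of [HQ1], for which $\phi$ induces an isomorphism $MU_*\otimes\mathbb C\cong V$.

Let $\mathcal A$ be the complex of smooth complex-valued forms, with its Hodge filtration $F$. Put
$$\mathcal A^n(X;V)=\bigoplus_j\mathcal A^{n+2j}(X)\otimes V_{2j},\qquad F^p\mathcal A^n(X;V)=\bigoplus_jF^{p+j}\mathcal A^{n+2j}(X)\otimes V_{2j}.$$
Write $H^n(X;V)$, $H^n(X;F^p)$ and $H^n(X;\mathcal A/F^p)$ for the cohomology of these two complexes and of their quotient. Write $d$ for the connecting map, and $F^pH^n(X;V)$ for the image of $H^n(X;F^p)$ in $H^n(X;V)$.

Following [HQ1, §2.9], an *extension* in bidegree $(n,p)$ is a contravariant functor $h^{n,p}$ from complex manifolds to abelian groups, with a natural exact sequence
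$$E^{n-1}(X)\xrightarrow{\phi}H^{n-1}(X;\mathcal A/F^p)\xrightarrow{a}h^{n,p}(X)\xrightarrow{I}E^n(X)\xrightarrow{\phi}H^n(X;\mathcal A/F^p)$$
and a natural homomorphism $R\colon h^{n,p}(X)\to H^n(X;F^p)$. We require that $Ra=d$ and that $R=\phi I$ in $H^n(X;V)$. The factor $(2\pi i)^p$ used in [HQ1] has been removed by rescaling $R$ and $a$.

A *morphism* is a natural homomorphism commuting with $a$, $I$ and $R$. By the five lemma it is an isomorphism.

A *tower* is a family of extensions $(h^{n,p})_{p\in\mathbb Z}$ with natural homomorphisms $\tau\colon h^{n,p}\to h^{n,p-1}$ that commute with $I$, and with $a$ and $R$ via the inclusion $F^p\subset F^{p-1}$.

Suppose that $E$ is a homotopy commutative ring spectrum, $V$ is a commutative algebra and $\phi$ is a ring map. A *multiplicative extension* is a family of extensions $(h^{n,p})_{n,p\in\mathbb Z}$ with a natural bigraded ring structure, graded commutative in $n$, such that $I$ and $R$ are multiplicative and
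$$a(\alpha)\cdot\xi=a(\alpha\wedge R\xi).$$
The cycle model is a multiplicative extension [HQ1, §§2.8–2.9], with the sign of $a$ chosen so that $Ra=d$. So is $MU_{\mathcal D}$. It is a homotopy pullback of graded commutative ring spectra [HoQ, §4], and the fibre of $I$ is, as a module, the fibre of $F^\bullet\to\mathcal A$.

### New results

**Theorem A.** Between any two multiplicative extensions of $(E,\phi)$ there is exactly one multiplicative morphism.

No descent, representability or homotopy invariance is assumed, and the functors need only be defined on holomorphic maps.

**Theorem B.** For every complex manifold $X$, the Haus–Quick map $\Psi\colon MU^*_{\mathcal D}(*)(X)\to MU^*(*)(X)$ is an isomorphism of bigraded rings. It is the only multiplicative morphism between these extensions. On smooth projective varieties, in bidegrees $(2p,p)$, it takes the transfers of [HoQ] to the pushforwards of [HQ2]. In particular, it identifies the two fundamental classes and the two Abel–Jacobi invariants.

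**Theorem C.** Let $h^{n,p}$ and $h'^{n,p}$ be extensions, with $n$ even. There is at most one morphism between them. One exists if

1. $n\ge 2p-2$, or
2. both extensions belong to towers.

For $E=MU$, statement (1) fails in bidegree $(2,3)$, where $n=2p-4$. Both statements fail in the odd bidegree $(1,0)$.

These theorems rest on the following result. Here $F^qH^m(X)\subset H^m(X;\mathbb C)$ denotes the classes of closed forms in $F^q\mathcal A^m(X)$.

**Theorem D (holomorphic mapping cylinder).** Let $B$ be a countable finite-dimensional CW complex with a complex vector bundle $\zeta$. Let $X$ be a finite disjoint union of complex manifolds, possibly of different dimensions. Let $f\colon X\to B$ be continuous, with $f^*\zeta$ stably isomorphic to $TX$ as a topological bundle. Let finitely many classes $u_\nu\in H^{m_\nu}(B;\mathbb C)$ be given, with
$$f^*u_\nu\in F^{q_\nu}H^{m_\nu}(X),\qquad q_\nu\le m_\nu .$$
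Then there are a complex manifold $Y$, a closed holomorphic embedding $i\colon X\to Y$ and a homotopy equivalence $r\colon Y\to B$ such that $ri\simeq f$ and $r^*u_\nu\in F^{q_\nu}H^{m_\nu}(Y)$ for all $\nu$.

Thus we do not look for a holomorphic map from $X$ to a fixed classifying manifold. We build a classifying manifold around $X$.

Three ideas are adapted from [BS]: using the vanishing of the odd cohomology of classifying spaces, reaching odd degrees through a circle, and the twisted addition of Example 7.2.

## 2. Reduction to a splitting problem

Define
$$P^{n,p}(X)=\{x\in E^n(X):\phi(x)\in F^pH^n(X;V)\},$$
$$J^{n,p}(X)=H^{n-1}(X;V)\big/\big(F^pH^{n-1}(X;V)+\phi E^{n-1}(X)\big).$$
We omit the indices when they are clear. Call a space *even* if its complex cohomology vanishes in odd degrees. If $n$ is even and $X$ is even, then $J^{n,p}(X)=0$.

**Lemma 2.1.** Let $h$ be an extension.

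(a) The image of $I$ is $P$. If $x\in E^n(X)$ and $\omega\in H^n(X;F^p)$ have the same image in $H^n(X;V)$, then $(x,\omega)=(I\xi,R\xi)$ for some $\xi$.

(b) The map $a$ identifies $J$ with $\ker I\cap\ker R$.

*Proof.* Exactness gives $\operatorname{im}I=P$. Write $x=I\xi_0$. Then $\omega-R\xi_0=d\alpha$ for some $\alpha$, and $\xi=\xi_0+a\alpha$ works. For (b), note that $\ker I\cap\ker R=a(\ker d)$, that $\ker d=H^{n-1}(X;V)/F^pH^{n-1}(X;V)$, and that $\ker a$ is the image of $E^{n-1}(X)$. ∎

Let $h$ and $h'$ be extensions. Call $\xi\in h(X)$ and $\xi'\in h'(X)$ *matched* if $I\xi=I'\xi'$ and $R\xi=R'\xi'$. Let $G(X)$ be the group of matched pairs modulo the pairs $(a\alpha,a'\alpha)$. Lemma 2.1 and the equality $\ker a=\ker a'$ give a natural exact sequence
$$0\to J\to G\to P\to0,\tag{1}$$
with maps $\alpha\mapsto[0,a'\alpha]$ and $[\xi,\xi']\mapsto I\xi$.

For each $\xi$, a class of $G$ lying over $I\xi$ has exactly one representative with first entry $\xi$. Hence the formula $s(I\xi)=[\xi,\Phi\xi]$ gives a bijection between morphisms $\Phi\colon h\to h'$ and natural additive sections $s$ of (1).

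## 3. The holomorphic mapping cylinder

We use four classical facts.

- **(F1)** A continuous map of real-analytic manifolds is homotopic to a real-analytic map (Whitney approximation and [G]).
- **(F2)** On a Stein manifold, the holomorphic and topological classifications of complex vector bundles agree [F, §5.3]. The total space of such a holomorphic bundle is Stein.
- **(F3)** (Docquier–Grauert, Siu; see [F, §3.3].) A Stein submanifold of a complex manifold has a Stein neighbourhood that deformation retracts onto it and is biholomorphic to a neighbourhood of the zero section of its normal bundle. The biholomorphism is the identity on the submanifold.
- **(F4)** (Dolbeault and Cartan's Theorem B.) On a Stein manifold, the cohomology of the scalar complex $\mathcal A/F^q$ vanishes in degrees $\ge q$. In degree $q-1$, every class is represented by a holomorphic $(q-1)$-form.

We also use Grauert's tubes. If $T\subset\mathbb R^k$ is open and $O\supset T$ is open in $\mathbb C^k$, there is a Stein open set $\Omega$, with $T\subset\Omega\subset O$, that deformation retracts onto $T$. We call it a *tube* around $T$.

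To construct it, sum bump functions on $T$ with sufficiently small coefficients. This gives a smooth function $\chi\ge0$ on $\mathbb R^k$ with $\{\chi>0\}=T$, with Hessian of norm at most $1$, and with
$$\Omega:=\{x+iy:|y|^2<\chi(x)\}\subset O.$$
The function $|y|^2-\chi(x)$ is plurisubharmonic on $\mathbb C^k$, so $\Omega$ is Stein.

### Proof of Theorem D

Multiply the pieces of $X$ by complex vector spaces and add a trivial bundle to $\zeta$. We may then assume that $X$ has pure dimension and that $f^*\zeta\cong TX$.

The complex $B$ is homotopy equivalent to an open set $M\subset\mathbb R^k$, namely a regular neighbourhood of a locally finite simplicial model. After increasing $k$, we may assume that $B=M$ and that $f$ is a closed smooth embedding.

**Step 1: replacing $f$ by open embeddings.** By (F2), $\zeta$ extends to a holomorphic bundle on a tube $M'$ around $M$. Its total space $S$ is Stein, and $S\simeq B$.

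Let $T\subset M$ be an open tubular neighbourhood of $f(X)$. By (F1), the projection $T\to X$ is homotopic to a real-analytic map. That map extends to a holomorphic map $\rho\colon\Omega\to X$ on a tube $\Omega\subset M'$ around $T$. The maps $f\colon X\to\Omega$ and $\rho$ are inverse homotopy equivalences. So $\rho^*TX\cong\zeta|_\Omega$ topologically, and hence holomorphically by (F2).

The graph of $\rho$ is a Stein submanifold of $A=X\times\mathbb C^k$. It is isomorphic to $\Omega$ and has normal bundle $\rho^*TX$. By (F3), there is a Stein manifold $W$, deformation retracting onto $\Omega$, with open holomorphic embeddings
$$A\supset W\subset S.$$
The first embedding is a homotopy equivalence. Under $W\simeq X$ and $S\simeq B$, the second corresponds to $f$.

**Step 2: gluing.** Let $t$ be the real part of the coordinate on $\mathbb C$. Glue
$$Y_-=A\times\{t<1\},\qquad Y_0=W\times\{0<t<3\},\qquad Y_+=S\times\{t>2\}$$
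along $W\times\{0<t<1\}$ and $W\times\{2<t<3\}$, and call the result $Y$.

The function $t$ is continuous on $Y$. The part $\{t<2\}$ is an open subset of $A\times\mathbb C$, and the part $\{t>1\}$ is an open subset of $S\times\mathbb C$. Two distinct points are either separated by $t$ or lie together in one of these parts. So $Y$ is Hausdorff, and it is a complex manifold.

The inclusions $Y_-\cap Y_0\to Y_-$ and $Y_0\cap Y_+\to Y_0$ are homotopy equivalences. Hence so is $Y_+\to Y$, and we obtain $r\colon Y\simeq B$.

Put $i(x)=(x,0,-1)\in Y_-$. This is a closed holomorphic embedding. By Step 1 it can be deformed into $Y_0$ and then slid into $Y_+$, where it becomes $f$. Thus $ri\simeq f$.

**Step 3: the Hodge condition.** Fix $\nu$ and drop it from the notation. Let $\bar u$ be the image of $r^*u$ in the $m$-th cohomology of the scalar complex $\mathcal A/F^q$ on $Y$. We want $\bar u=0$. This is automatic for $q\le0$, so assume $q\ge1$.

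The class $\bar u$ vanishes on $Y_-$, because $Y_-\to X$ is a holomorphic homotopy equivalence and $f^*u\in F^q$. It vanishes on the Stein manifolds $Y_0$ and $Y_+$ by (F4), since $m\ge q$.

Put $U=Y_-\sqcup Y_+$. By Mayer–Vietoris, $\bar u$ is the coboundary of a class $\beta$ of degree $m-1$ on the Stein manifold $U\cap Y_0$. If $m>q$, then $\beta=0$ by (F4), and we are done.

If $m=q$, represent $\beta$ by a holomorphic $(q-1)$-form. Restrict the holomorphic bundle $\Lambda^{q-1}T^*Y$ to $U$ and to $Y_0$, and glue the two restrictions by translation by $\beta$. This gives a holomorphic affine bundle $\pi\colon Y'\to Y$. The tautological holomorphic $(q-1)$-forms on $\pi^{-1}U$ and $\pi^{-1}Y_0$ are cocycles in $\mathcal A/F^q$, and they differ by $\pi^*\beta$. Therefore $\pi^*\bar u=0$.

Finally, replace $Y$ by the fibre product of these affine bundles, over all $\nu$ with $m_\nu=q_\nu\ge1$. This does not change the homotopy type, and $i$ lifts through the zero sections over $U$. ∎

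The tangent bundle of any complex manifold is topologically pulled back from a finite complex Grassmannian $\mathrm{Gr}$, which is even. So the hypothesis on $TX$ can always be met by replacing $B$ with $B\times\mathrm{Gr}$.

**Lemma 3.1.** Let $g\colon X\to Y_1$ be holomorphic. Suppose that $g$ factors up to homotopy through a continuous map $\psi\colon B\to Y_1$, where $B$ is an even, countable, finite-dimensional CW complex. Then $g$ is a composite of holomorphic maps $X\to U\to Y_1$, where $U$ is even and $U\to Y_1$ factors through $\psi$ up to homotopy.

*Proof.* Theorem D gives a closed embedding $i\colon X\to Y\simeq B\times\mathrm{Gr}$. Let $\psi'$ be the composite $Y\to B\to Y_1$. By homotopy extension, we may deform $\psi'$ so that $\psi'i=g$.

Choose an open tubular neighbourhood $D$ of the diagonal in $Y_1\times Y_1$ that deformation retracts onto the diagonal along the fibres of the first projection. Put
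$$U=\{(y,y_1)\in Y\times Y_1:(\psi'(y),y_1)\in D\}.$$
This is an open subset of a complex manifold. It deformation retracts onto the graph of $\psi'$, so it is even. The required maps are $(i,g)\colon X\to U$ and the second projection. ∎

## 4. Even degrees

Throughout this section, all degrees $n$ are even.

Let $\Gamma_j\subset V_{2j}$ be the rational span of $\phi(\pi_{2j}E)$. A map to a rational Eilenberg–MacLane spectrum is determined by its effect on homotopy groups, so the $j$-th component of $\phi$ factors through $\Sigma^{2j}H\Gamma_j$. Put
$$E_{n,p}=\operatorname{fib}\Big(E\to\prod_{j<p-n}\Sigma^{2j}H\Gamma_j\Big),\qquad Z=\Omega^\infty\Sigma^nE_{n,p}.$$

The displayed map is surjective on rational homotopy groups, so $E_{n,p}$ is rationally even. Its homotopy groups are countable, so we may take $Z$ to be a countable CW complex. By the Milnor–Moore theorem, $Z$ is even. For even $N$, the skeleton $Z_N$ is then even as well.

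There is an exact sequence
$$\bigoplus_{j<p-n}H^{n-1+2j}(X;\Gamma_j)\xrightarrow{\partial}[X,Z]\xrightarrow{\epsilon}E^n(X)\to\bigoplus_{j<p-n}H^{n+2j}(X;\Gamma_j).$$
Put $Q^{n,p}(X)=\epsilon^{-1}P^{n,p}(X)$. For $j<p-n$ we have $F^{p+j}H^{n+2j}(X)=0$. Since $\Gamma_j\subset V_{2j}$ is a split injection, the last map kills $P^{n,p}(X)$. Hence $\epsilon\colon Q\to P$ is surjective, with kernel $\operatorname{im}\partial$.

**Proposition 4.1.** Let finitely many elements of groups $Q^{n,p}(X)$ be given, in possibly different bidegrees. There is a holomorphic map $X\to Y$, with $Y$ even, along which they are all pulled back from the corresponding groups $Q^{n,p}(Y)$.

For a single element and any even $N>\dim_{\mathbb R}X$, one can take $Y\simeq Z_N\times\mathrm{Gr}$, with the element on $Y$ given by the projection to $Z_N$.

*Proof.* Represent one element by a map $X\to Z_N$. Let $u\in E^n(Z_N)$ be the tautological class. Choose bases of the spaces $V_{2j}$, and write $\phi(u)$ as a finite collection of scalar classes of degrees $n+2j$.

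The classes with $n+2j<p+j$ vanish by the construction of $Z$. The others pull back into $F^{p+j}H^{n+2j}(X)$. Apply Theorem D to these classes on $B=Z_N\times\mathrm{Gr}$. For several elements, use the product of the corresponding skeleta in place of $Z_N$. ∎

**Corollary 4.2.** Every natural map from a finite product of functors $P^{n_i,p_i}$ or $Q^{n_i,p_i}$ to $J^{n,p}$ is zero, provided that $n$ and all $n_i$ are even.

*Proof.* Every tuple is pulled back from an even manifold, on which $J^{n,p}$ vanishes. ∎

Two sections of (1) differ by a natural map $P\to J$. This proves the uniqueness statement of Theorem C.

**Proposition 4.3.** There is a natural additive map $s\colon Q\to G$ lifting $\epsilon\colon Q\to P$.

*Proof.* If $Y$ is even, then $G(Y)\to P(Y)$ is bijective. This defines $s_Y\colon Q(Y)\to G(Y)$, which is additive and natural for holomorphic maps between even manifolds.

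For $f\in Q(X)$, use Proposition 4.1 to write $f=i^*g$, with $i\colon X\to Y$ holomorphic, $Y$ even and $g\in Q(Y)$. Set $s(f)=i^*s_Y(g)$. We must show that two choices $(Y_\nu,i_\nu,g_\nu)$, $\nu=1,2$, give the same value.

Apply Proposition 4.1 to $g_\nu\in Q(Y_\nu)$ and compose. This does not change the value. So we may assume that $Y_\nu\simeq Z_N\times\mathrm{Gr}_\nu$ for a common even $N>\dim_{\mathbb R}X$, and that $g_\nu$ is the projection.

The two resulting maps $X\to Z_N$ are homotopic in $Z$, since both represent $f$. By cellular approximation they are homotopic in $Z_N$. Hence $(i_1,i_2)$ factors up to homotopy through the map
$$\psi\colon Z_N\times\mathrm{Gr}_1\times\mathrm{Gr}_2\to Y_1\times Y_2$$
given by the diagonal of $Z_N$. Clearly $\psi^*g_1=\psi^*g_2$.

By Lemma 3.1, $(i_1,i_2)$ factors holomorphically through an even manifold $U$ on which $g_1$ and $g_2$ pull back to the same element $g\in Q(U)$. Both values are therefore the pullback of $s_U(g)$ to $X$.

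Naturality follows from independence of the choice. Additivity follows because two elements can be pulled back from the same $Y$. ∎

To obtain a section of (1), it remains to prove that $s\partial=0$. For $j<p-n$, put $m=n+2j$ and let
$$\delta_j\colon H^{m-1}(X;\Gamma_j)\to J^{n,p}(X)$$
be the corresponding component of $s\partial$. It is natural and additive.

*Proof of Theorem C(1).* We have $m<2p-n\le2$, and $m$ is even. So $m\le0$, and the source of $\delta_j$ is zero. ∎

*Proof of Theorem C(2).* We may assume $m\ge2$. Put $p'=n+j$, so that $p'<p$.

The towers give a map $G^{n,p}\to G^{n,p'}$ that restricts to the projection $J^{n,p}\to J^{n,p'}$. Dropping the factors of index $\ge j$ gives a map $E_{n,p}\to E_{n,p'}$. The induced map $Q^{n,p}\to Q^{n,p'}$ kills the $j$-th component of $\partial$. The two resulting composites $Q^{n,p}\to G^{n,p'}$ agree by Corollary 4.2. Hence
$$\delta_j\text{ becomes zero in }J^{n,p'}.\tag{2}$$

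Since $\Gamma_j$ is finite-dimensional, it suffices to evaluate $\delta_j$ on $v\otimes\gamma$, with $v\in H^{m-1}(X;\mathbb Q)$ and $\gamma\in\Gamma_j$. We will pull $v$ back holomorphically from a manifold $Y$ with $F^{p'}H^{n-1}(Y;V)=0$. On such a manifold $J^{n,p}=J^{n,p'}$, so (2) finishes the proof.

Since $m-1$ is odd, $K=K(\mathbb Q,m-1)$ is the rationalized sphere. It is a mapping telescope of copies of $S^{m-1}$, so it is countable and finite-dimensional. Map $X$ to $B=K\times\mathrm{Gr}$ by $v$ and a classifying map of $TX$. Let $\zeta$ be the tautological bundle on $\mathrm{Gr}$.

The bundle $T\mathrm{Gr}$ is a holomorphic quotient of a trivial bundle. Let $\kappa$ be the kernel, and put
$$X_1=(\mathbb C^*)^{m-1}\times\operatorname{Tot}(\kappa\oplus\zeta).$$
Map $X_1$ to $B$ using the bundle projection and a map $(\mathbb C^*)^{m-1}\to S^{m-1}\subset K$ of degree one on the compact torus. Then $TX_1$ is stably the pullback of $\zeta$. Theorem D embeds $X\sqcup X_1$ in a complex manifold $Y\simeq B$, and $v$ extends to $Y$.

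We have
$$F^{p'}H^{n-1}(Y;V)=\bigoplus_{b\ge0}F^{m+b}H^{m-1+2b}(Y)\otimes V_{2(j+b)}.$$
Restrict to $(\mathbb C^*)^{m-1}\times\mathrm{Gr}\subset X_1$ and integrate over $(S^1)^{m-1}$. This gives an isomorphism $H^{m-1+2b}(Y;\mathbb C)\cong H^{2b}(\mathrm{Gr};\mathbb C)$. Each circle integration lowers the Hodge filtration by at most one. So $F^{m+b}$ maps into $F^{b+1}H^{2b}(\mathrm{Gr})=0$, as required. ∎

## 5. Products: proof of Theorem A

Let $h$ and $h'$ be multiplicative extensions.

**Even degrees.** By Lemma 2.1, $h^{0,-1}(\mathrm{pt})$ contains an element $\tau$ with $I\tau=1$ and $R\tau=1$. Multiplication by $\tau$ makes $h$ a tower, and the same holds for $h'$. Theorem C gives unique morphisms $\Phi\colon h^{n,p}\to h'^{n,p}$ for all even $n$ and all $p$.

For $\xi$ and $\eta$ of even degree, the difference $\Phi(\xi\eta)-\Phi\xi\cdot\Phi\eta$ lies in $J$. It is biadditive, and it vanishes if $\xi$ or $\eta$ is in the image of $a$. So it defines a natural map $P\times P\to J$, which is zero by Corollary 4.2.

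**Odd degrees.** Let $\omega=dz/(2\pi iz)$ on $\mathbb C^*$. Let $e\in E^1(\mathbb C^*)$ be the suspension of the unit, so that $\phi(e)=[\omega]$. Choose $\ell\in h^{1,1}(\mathbb C^*)$ with
$$I\ell=e,\qquad R\ell=[\omega],\qquad \ell|_{\{1\}}=0.\tag{3}$$
The first two conditions can be met by Lemma 2.1, and the third by subtracting a class pulled back from a point. Choose $\ell'\in h'^{1,1}(\mathbb C^*)$ in the same way.

**Lemma 5.1.** For all $n$ and $p$, the map $\alpha\mapsto\ell\times\alpha$ is an isomorphism
$$J^{n,p}(X)\cong\ker\big(J^{n+1,p+1}(\mathbb C^*\times X)\to J^{n+1,p+1}(\{1\}\times X)\big).$$

*Proof.* Up to sign, the map is induced by $\omega\times-$. We have
$$H^n(\mathbb C^*\times X;V)=H^n(X;V)\oplus\omega\times H^{n-1}(X;V).$$
The two projections are restriction to $\{1\}\times X$ and integration over the unit circle. The first preserves the filtration, and the second lowers it by at most one. Hence $F^{p+1}H^n$ decomposes as $F^{p+1}H^n(X;V)\oplus\omega\times F^pH^{n-1}(X;V)$. By the suspension isomorphism, $\phi E^n$ decomposes as $\phi E^n(X)\oplus\omega\times\phi E^{n-1}(X)$. Take quotients. ∎

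Since $J^{0,0}(\mathrm{pt})=0$, the lemma shows that (3) determines $\ell$ uniquely. It also gives a cancellation rule: two classes with the same $I$, the same $R$ and the same external product with $\ell$ are equal.

Let $\xi\in h^{n,p}(X)$ with $n$ odd, and choose $\xi'$ matched with it. The difference $\Phi(\ell\times\xi)-\ell'\times\xi'$ lies in the kernel of Lemma 5.1. So there is a unique class $\Phi\xi$, matched with $\xi$, such that
$$\ell'\times\Phi\xi=\Phi(\ell\times\xi).\tag{4}$$
By uniqueness, $\Phi$ is additive and natural. It commutes with $a$, because $\ell\times a(\alpha)=-a(\omega\times\alpha)$ in both theories. Thus $\Phi$ is a morphism in every bidegree. In particular $\Phi\ell=\ell'$, by (3).

**Multiplicativity.** If $\xi$ is odd and $\eta$ is even, then (4) and the even case give
$$\ell'\times\Phi(\xi\eta)=\Phi(\ell\times\xi)\cdot\Phi\eta=\ell'\times(\Phi\xi\cdot\Phi\eta).$$
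Cancel $\ell'$. The case of $\xi$ even and $\eta$ odd follows by commutativity.

If both are odd, work on $\mathbb C^*\times\mathbb C^*\times X$, and let $\ell_1,\ell_2$ be the two pullbacks of $\ell$. The even case gives
$$(\ell_1'\Phi\xi)(\ell_2'\Phi\eta)=\Phi(\ell_1\xi\,\ell_2\eta)=-\Phi(\ell_1\ell_2)\,\Phi(\xi\eta).$$
By (4) we have $\Phi(\ell_1\ell_2)=\ell_1'\ell_2'$. Hence $\ell_1'\ell_2'\,\Phi\xi\,\Phi\eta=\ell_1'\ell_2'\,\Phi(\xi\eta)$, and we cancel twice. Being bijective and multiplicative, $\Phi$ preserves the unit.

**Uniqueness.** Any multiplicative morphism agrees with $\Phi$ in even degrees. It sends $\ell$ to $\ell'$, so it satisfies (4). Hence it equals $\Phi$. ∎

## 6. Complex cobordism: proof of Theorem B

Theorem A gives a unique multiplicative morphism $\Phi\colon MU_{\mathcal D}^*(*)\to MU^*(*)$. The map $\Psi$ is a morphism of extensions [HQ1, §5.4], so $\Psi=\Phi$ in even degrees.

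### Odd degrees

Let $\mathcal M$ be the full subcategory of the category $\mathbf{Man}_F$ of [HQ1] on which the filtrations are given by subbundles. Its objects are smooth manifolds whose de Rham complex is filtered by subcomplexes consisting of the sections of subbundles. Its morphisms are the smooth maps that preserve the filtrations. The definitions of $P$ and $J$, and the proofs of Lemmas 2.1 and 5.1, apply unchanged on $\mathcal M$.

**Lemma 6.1.** For $E=MU$ and odd $n$, every natural additive map $\theta\colon P^{n,p}\to J^{n,p}$ on $\mathcal M$ is zero.

*Proof.* Let $\sigma^q$ consist of all forms of degree at least $n+2(q-p)$. Then $\sigma^p\mathcal A^k(X;V)$ is everything for $k\ge n$, and zero for $k<n$. The identity maps
$$(X,F)\to(X,F\cap\sigma)\leftarrow(X,\sigma)$$
are morphisms in $\mathcal M$. The first induces a bijection on $P^{n,p}$, and the second a bijection on $J^{n,p}$. So it suffices to treat the objects $(X,\sigma)$. There $\theta$ is an additive map
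$$MU^n(X)\to H^{n-1}(X;V)/\phi MU^{n-1}(X),$$
natural for all smooth maps. Both sides are homotopy invariant, so $\theta$ is also defined and natural on finite CW complexes.

We use two facts. First, let $Z=\Omega^\infty\Sigma^nMU$, with a CW structure of finite type. By Wilson's theorem [W], $H_*(Z;\mathbb Z)$ is torsion-free and is an exterior algebra on classes of odd degree.

Second, let $C$ be a finite complex with torsion-free homology, and put $\Lambda=\phi(MU_{m-n+1})$. Consider the elements of $\phi MU^{n-1}(C)$ that vanish in cohomological degrees below $m$. Their degree $m$ components are exactly the elements of $H^m(C;\Lambda)$, because the Atiyah–Hirzebruch spectral sequence collapses and has no torsion.

Let $\Theta=\sum_m\Theta_m$ represent the value of $\theta$ on the tautological class over $Z_N$. Only even degrees $m$ occur. Suppose that $m<N$ and that $\Theta$ vanishes in degrees below $m$. Let $\mu$ be the addition of $Z$, taken cellular. By additivity,
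$$\mu^*\Theta-\mathrm{pr}_1^*\Theta-\mathrm{pr}_2^*\Theta\in\phi MU^{n-1}\big((Z\times Z)_N\big).$$
So the degree $m$ component of this class is $\Lambda$-valued.

For $m=0$, this says that $\Theta_0$ is $\Lambda$-valued. For $m>0$, it says that $\Theta_m$ is $\Lambda$-valued on products of homology classes of positive degree. Such products span $H_m(Z;\mathbb Z)$, because $m$ is even. In both cases we can remove $\Theta_m$ by subtracting an element of $\phi MU^{n-1}(Z_N)$ that vanishes below degree $m$.

By induction, $\Theta$ can be chosen to vanish below degree $N$. Hence $\theta=0$ on manifolds of dimension less than $N$, and $N$ is arbitrary. ∎

To apply the lemma, we check that $\Psi$ is defined on $\mathcal M$. The homotopy pullback defining $MU_{\mathcal D}(p)$ in [HQ1, §1] involves only the constant sheaf $MU$ and the complexes $F^p\mathcal A(V)\subset\mathcal A(V)$. These are defined on $\mathcal M$, together with their external products.

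The map $\Psi$ is a composite $MU_{\mathcal D}\to MU_{\mathrm{hs}}\to MU^*(*)$. The second arrow and the geometric external product are constructed on $\mathbf{Man}_F$ in [HQ1, §5 and §2.8]. The first arrow compares two homotopy pullback squares [HQ1, §4.3]. On the two corners consisting of forms, the comparison is integration along simplices, which makes sense on $\mathcal M$. The remaining data are maps and a homotopy out of the constant sheaf $MU$, with targets that do not involve the filtration. These data are determined over a point, so they too extend to $\mathcal M$.

Now let $X\in\mathcal M$, and let $\xi$ have odd degree. By Lemma 5.1,
$$\Psi(\ell\times\xi)-\ell'\times\Psi\xi=\ell'\times\theta(\xi)$$
for a unique $\theta(\xi)\in J^{n,p}(X)$. The map $\theta$ is natural and additive, and it vanishes on the image of $a$. So it factors through $P^{n,p}$, and Lemma 6.1 gives $\theta=0$. Thus $\Psi$ satisfies (4), and $\Psi=\Phi$ in all degrees.

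### Transfers

For smooth projective $X$, put $h(X)=\bigoplus_pMU_{\mathcal D}^{2p}(p)(X)$. By [HoQ, §7] (see also [Q, §1]), this is the restriction of an oriented cohomology theory in the sense of [LM]. Thus it has transfers $f_*$, a projective bundle formula and a formal group law. Let $f_!$ be the pushforwards of [HQ2, Theorem 1.1], transported by the ring isomorphism $\Psi$.

Both systems are functorial and satisfy the projection formula and transverse base change. Both $I(f_*1)$ and $I(f_!1)$ are the cobordism class of $f$. On an even projective variety, Hodge theory gives $H^{2p-1}(X;\mathcal A/F^p)=0$, so $I$ is injective. Therefore
$$f_*1=f_!1\quad\text{if $f$ is a transverse base change of a map with even target.}\tag{5}$$
We finish with the standard argument by deformation to the normal cone.

*Projections $\pi\colon\mathbb P^r\times X\to X$.* The $h(X)$-module $h(\mathbb P^r\times X)$ is generated by the classes $\iota_*1$ of the linear embeddings $\iota\colon\mathbb P^k\times X\to\mathbb P^r\times X$. Applying (5) to $\iota$ and to $\pi\iota$ gives $\pi_*=\pi_!$.

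*Zero sections $s\colon Z\to\mathbb P(N\oplus\mathcal O)$.* A twist of $N$ by a very ample line bundle is globally generated. So $N$ is pulled back from some $\mathrm{Gr}\times\mathbb P^r$, and (5) applies to $s$. Since $s^*$ is surjective, the projection formula gives $s_*=s_!$.

*Closed embeddings $f\colon Z\to X$.* Let $M$ be the blow-up of $X\times\mathbb P^1$ along $Z\times\{0\}$, and let $j\colon Z\times\mathbb P^1\to M$ be the strict transform. Let $k\colon X\to M$ be the fibre over $1$. Let $k_1$ and $k_2$ be the inclusions of the two divisors $\mathbb P(N_f\oplus\mathcal O)$ and $\mathrm{Bl}_ZX$ that form the fibre over $0$.

For $\xi\in h(Z)$, put $\Delta=(j_*-j_!)(\mathrm{pr}^*\xi)$. Base change and the previous case give
$$k_1^*\Delta=0,\qquad k_2^*\Delta=0,\qquad k^*\Delta=(f_*-f_!)\xi.$$
The two fibres are linearly equivalent, so the formal group law puts $k_*1$ in the ideal generated by $k_{1*}1$ and $k_{2*}1$. Hence $k_*k^*\Delta=\Delta\cdot k_*1=0$. Since $k$ has a retraction, $k_*$ is injective, and $f_*=f_!$.

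Every morphism of smooth projective varieties is a closed embedding followed by a projection. This proves Theorem B. ∎

## 7. The hypotheses of Theorem C cannot be dropped

Let $E=MU$ and $h=MU_{\mathcal D}$.

**Example 7.1: bidegree $(2,3)$.** Let $\vartheta\colon MU\to H\mathbb Z$ be the Thom map, and let $\beta$ be the Bockstein of $\mathbb Z\to\mathbb Q\to\mathbb Q/\mathbb Z$. A class $v\in H^1(X;\mathbb Q)$ gives an element $a(v)\in J^{2,3}(X)$. This element vanishes if $v$ is integral, because $v$ is then pulled back from the generator on $S^1$. Define
$$h'(X)=\frac{\{(\xi,b)\in h^{2,3}(X)\times H^1(X;\mathbb Q/\mathbb Z):\beta b=\vartheta I\xi\}}{\{(a(v),v\bmod\mathbb Z):v\in H^1(X;\mathbb Q)\}}.$$
Put $a'\alpha=[a\alpha,0]$, and apply $I$ and $R$ to the first entry.

This is an extension. The image of $I'$ is $P^{2,3}$: for $x\in P^{2,3}$, the class $\vartheta x$ is rationally trivial because $F^3H^2=0$, so it is a Bockstein. If $I\xi=0$, then $b$ lifts to a rational class, so $[\xi,b]\in\operatorname{im}a'$. Finally, $\ker a'=\ker a$, because $a$ kills integral classes.

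Suppose that $\Phi\colon h^{2,3}\to h'$ is a morphism. Let $Y\subset\mathbb C^3$ be an open set homotopy equivalent to $\mathbb{RP}^2$, and let $0\ne b\in H^1(Y;\mathbb Q/\mathbb Z)$. Choose $\xi$ such that $I\xi$ is the cobordism Chern class of the line bundle with $c_1=\beta b$. This is possible since $H^2(Y;V)=0$. As $J^{2,3}(Y)=0$, we have $\Phi\xi=[\xi,b]$.

Let $X\subset Y$ be a tubular neighbourhood of an essential loop. Then $\xi|_X\in\operatorname{im}a$, so $\Phi(\xi|_X)=[\xi|_X,0]$. Hence $[0,b|_X]=0$. But this is the element $\tfrac12$ of $J^{2,3}(X)=\mathbb C/\mathbb Z$, a contradiction.

**Example 7.2: bidegree $(1,0)$.** Let $c$ generate $MU^{-2}(\mathrm{pt})$. For $x,y\in MU^1(X)$, put
$$\langle x,y\rangle=[\tfrac12\phi(cxy)]\in J^{1,p}(X).$$
This pairing is biadditive, antisymmetric and killed by $2$, so it is symmetric. Give $h^{1,p}$ the new addition
$$\xi\oplus\eta=\xi+\eta+\langle I\xi,I\eta\rangle,$$
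and keep $a$, $I$, $R$ and $\tau$. This defines a tower $h'$.

A morphism $h^{1,0}\to h'^{1,0}$ would have the form $\xi\mapsto\xi+q(I\xi)$, where $q\colon P^{1,0}\to J^{1,0}$ is natural and
$$q(x+y)=q(x)+q(y)+\langle x,y\rangle.$$

Let $C=\mathbb C/\mathbb Z[i]$, and let $x\in P^{1,0}(C)$ be the pullback of the generator under $\operatorname{Re}\colon C\to\mathbb R/\mathbb Z$. Since $J^{1,0}(C)=0$, we have $q(x)=0$. On $C^2$, the pullbacks of $x$ along the two projections and the addition map are $x_1$, $x_2$ and $x_1+x_2$. All three maps are holomorphic, so $\langle x_1,x_2\rangle=0$.

However, a torus is stably a wedge of spheres, so $\phi MU^*(C^2)=H^*(C^2;\mathbb Z)\otimes\phi(MU^*)$. Thus $J^{1,0}(C^2)$ is $H^{0,2}(C^2)\cdot\phi(c)$ modulo the image of $H^2(C^2;\mathbb Z)\cdot\phi(c)$. In the basis $\tfrac14\,d\bar z_1\wedge d\bar z_2\cdot\phi(c)$, this group is $\mathbb C/\mathbb Z[i]$, and $\langle x_1,x_2\rangle=\tfrac12\ne0$. So no morphism exists.

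This completes the proof of Theorem C. The twisted addition is also defined on all of $\mathbf{Man}_F$. So the additive axioms of [HQ1] alone do not characterize Hodge filtered cobordism, either there or on complex manifolds. By Theorem A, the multiplicative axioms do characterize it on complex manifolds.
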